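\documentclass[12pt]{amsart}
\usepackage[a4paper,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\E}{\mathrel{E}}
\let\phi=\varphi

\begin{document}

\title{Priestley style duality for all meet semi-lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove the distributivity hypothesis from the generalized Priestley duality of Bezhanishvili and Jansana. The category of all meet semi-lattices with top is dually equivalent to a category of Stone spaces carrying one closed reflexive relation and one dense subset. The relation is transitive iff the semi-lattice is distributive, and in that case the duality is theirs. The dense subset is the whole space iff the semi-lattice is a bounded lattice, and in that case we obtain a Hausdorff version of the Urquhart--Plo\v{s}\v{c}ica duality. As in the distributive case, the dual morphisms are relations whose composition is not the ordinary one. We prove that this is unavoidable. Among relational representations extending Stone's, ordinary composition is possible exactly for distributive semi-lattices, and with compact spaces and closed relations exactly for bounded distributive lattices.
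\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Priestley duality \cite{Pri70} describes a bounded distributive lattice by an ordered Stone space. Following earlier work of Celani \cite{Cel03} and Hansoul (see \cite{HP08}), Bezhanishvili and Jansana \cite{BJ,BJ11} extended it to distributive meet semi-lattices and their homomorphisms. Their duals are quadruples $\la X,\tau,\le,X_0\ra$ consisting of a Priestley space and a dense subset. Three features make this duality attractive. The spaces are compact Hausdorff. The semi-lattice is not part of the data, but is recovered from the order and the dense subset. Finally, the dual of a bounded distributive lattice is its Priestley space.

Several dualities do not require distributivity, but each gives up something. The Hofmann--Mislove--Stralka duality \cite{HMS74} uses all filters, and so does not return the Priestley space of a distributive lattice. In the duality of Celani and Gonz\'alez \cite{CG20} the spaces need not be Hausdorff, and a copy of the semi-lattice is supplied with the space as a distinguished subbasis. The approaches of Urquhart \cite{Urq78}, Plo\v{s}\v{c}ica \cite{Plo95}, and Gehrke and van Gool \cite{GvG14}, completed on morphisms in \cite{BCM26}, apply only to lattices.

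Our aim is to keep all three features for every meet semi-lattice. It turns out that giving up distributivity amounts to giving up transitivity of the order. We introduce \emph{Priestley graphs} $\la X,\tau,E,X_0\ra$, in which $E$ is merely a reflexive relation. Our main result, Theorem \ref{main}, is that the category of all meet semi-lattices with top is dually equivalent to the category of Priestley graphs. The earlier settings are singled out by two independent conditions:

\medskip
\begin{center}
\begin{tabular}{l|l|l}
 & $X_0$ arbitrary & $X_0=X$\\ \hline
$E$ arbitrary & all semi-lattices & bounded lattices\\ \hline
$E$ transitive & distributive semi-lattices & bounded distributive lattices
\end{tabular}
\end{center}
\medskip

\noindent In the second row our objects, morphisms, and composition are precisely those of \cite{BJ}.

The relation $E$ is Plo\v{s}\v{c}ica's, and the idea of taking pairs as points is Urquhart's. The difficulty is to choose the pairs when joins are missing. Directed ideals are not preserved under limits, and maximal pairs of a filter and a Frink ideal are too few (Example \ref{ex}). We use instead a consistency condition of finite character. It allows us to prove by compactness, rather than to postulate, that a Priestley graph has all the points it should have.

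One inconvenience of \cite{BJ} remains: morphisms are not composed as ordinary relations. Our second result, Theorem \ref{nogo}, shows that no other choice of dual spaces extending Stone's can remove it.

In Section 2 we fix notation and state the duality of \cite{BJ}. In Section 3 we introduce prime pairs and build the dual of a semi-lattice. In Section 4 we define Priestley graphs and show that they are exactly these duals. Section 5 treats morphisms and contains the main theorem. In Section 6 we specialize to distributive semi-lattices, lattices, and pseudocomplemented and implicative semi-lattices. Section 7 determines when ordinary composition is possible, and Section 8 compares our results with earlier ones.

\section{Preliminaries}

In this section we collect the notions used throughout. We work with the axiom of choice, and finite sets are allowed to be empty.

By a \emph{semi-lattice} we mean a meet semi-lattice with top $\top$; for semi-lattices without top see Remark \ref{notop}. Homomorphisms preserve $\wedge$ and $\top$, and $\mathsf M$ denotes the resulting category. A semi-lattice is \emph{bounded} if it has a bottom $\bot$.

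Let $L\in\mathsf M$. A \emph{filter} is a nonempty upset closed under $\wedge$, so $L$ itself is a filter. For $A\subseteq L$ we write $A^u$ and $A^l$ for the sets of upper and lower bounds of $A$. Note that $A^u$ is a filter. A set $I\subseteq L$ is a \emph{Frink ideal} \cite{Fri54} if $A^{ul}\subseteq I$ for each finite $A\subseteq I$. Frink ideals are downsets, and with our convention $\emptyset$ is a Frink ideal iff $L$ has no bottom. A filter is \emph{prime} if its complement is nonempty and directed.

We call $L$ \emph{distributive} if $b_1\wedge b_2\le a$ implies that $a=c_1\wedge c_2$ for some $c_1\ge b_1$ and $c_2\ge b_2$. For lattices this is the usual notion. In a distributive semi-lattice the \emph{prime filter lemma} holds: a filter disjoint from a nonempty directed downset $J$ extends to a prime filter disjoint from $J$. For these two facts see \cite[Section II.5]{Gra98}. We will use the following test. Let $G(a,b_1,b_2)$ be the filter generated by $\{a,b_1\}^u\cup\{a,b_2\}^u$.

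\begin{lemma}\label{test}
If $a\in G(a,b_1,b_2)$ whenever $b_1\wedge b_2\le a$, then $L$ is distributive.
\end{lemma}

\begin{proof}
If $a\in G(a,b_1,b_2)$, there are $c_i\in\{a,b_i\}^u$ with $c_1\wedge c_2\le a$. Since $a\le c_1,c_2$, equality holds.
\end{proof}

For $R\subseteq X\times Y$ and $U\subseteq Y$ let $\Box_RU=\{x\in X:R[x]\subseteq U\}$. We now recall the duality of \cite[Sections 6, 8, and 12]{BJ}. Let $\la X,\tau,\le\ra$ be a Priestley space with a dense subset $X_0$, and let $X^*$ be the set of clopen upsets $U$ with $X-U=\dn(X_0-U)$. The quadruple is a \emph{$*$-generalized Priestley space} if
\begin{itemize}
\item $x\in X_0$ iff $\{U\in X^*:x\notin U\}$ is nonempty and directed, and
\item $x\le y$ iff each $U\in X^*$ containing $x$ contains $y$.
\end{itemize}
It is a \emph{generalized Priestley space} if in addition $\emptyset\in X^*$. The morphisms and their composition are those of Definition \ref{mor} below. The resulting categories $\mathsf{GPS}^*$ and $\mathsf{GPS}$ are dually equivalent to the categories of distributive and of bounded distributive semi-lattices, respectively. A pointed version of the non-bounded case is developed in \cite{BCM22}. We will not use these dualities in proving ours.

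Finally, let $E$ be a reflexive relation on a set $X$. We define three quasi-orders:
\begin{align*}
x\le y&\quad\text{iff}\quad E[y]\subseteq E[x],\\
x\preceq y&\quad\text{iff}\quad E^{-1}[y]\subseteq E^{-1}[x],\\
x\sqsubseteq y&\quad\text{iff}\quad x\le y\text{ and }x\preceq y.
\end{align*}
Upsets, downsets, and the symbols $\up,\dn$ in $X$ always refer to $\le$. If $E$ is transitive, then $\le$ is $E$ and $\preceq$ is its converse. Given also $X_0\subseteq X$, for $C\subseteq X$ we put
\[
\gamma(C)=X-\dn(X_0-E[C]).
\]

\section{Prime pairs}

In this section we introduce our substitute for prime filters and construct the dual of a semi-lattice. Throughout, $L$ is an arbitrary semi-lattice.

\begin{definition}
Let $F$ be a filter of $L$ and let $I\subseteq L$.
\begin{enumerate}
\item We say that $I$ is \emph{consistent with} $F$, or that $(F,I)$ is \emph{consistent}, if $A^u\not\subseteq F$ for each finite $A\subseteq I$.
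\item We call $(F,I)$ a \emph{prime pair} if $I$ is maximal among the sets consistent with $F$, and $F$ is maximal among the filters disjoint from $I$.
\end{enumerate}
\end{definition}

If $(F,I)$ is consistent, then $F$ is proper and disjoint from $I$, and $I$ is consistent with each filter contained in $F$.

\begin{lemma}\label{tukey}
Each set consistent with a filter $F$ is contained in a maximal such set, and each maximal such set is a Frink ideal.
\end{lemma}

\begin{proof}
Consistency with $F$ is a property of finite character, which gives the first claim. Let $I$ be maximal, let $B\subseteq I$ be finite, and let $c\in B^{ul}$. For finite $A\subseteq I$ the set $(A\cup\{c\})^u$ contains $(A\cup B)^u$, and so is not contained in $F$. Thus $I\cup\{c\}$ is consistent with $F$, and $c\in I$.
\end{proof}

\begin{lemma}[Prime Pair Lemma]\label{ppl}
If $F$ is a filter and $b\notin F$, then there is a prime pair $(P,I)$ with $F\subseteq P$ and $b\in I$.
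\end{lemma}

\begin{proof}
Let $P$ be maximal among the filters containing $F$ and omitting $b$. Then $\{b\}$ is consistent with $P$, so it extends to a maximal set $I$ consistent with $P$. A filter containing $P$ and disjoint from $I$ omits $b$, and hence equals $P$.
\end{proof}

We give $\mathcal P(L)\times\mathcal P(L)\cong 2^L\times 2^L$ the product topology and write its points as $x=(F_x,I_x)$. A set defined by a family of conditions, each involving only finitely many elements of $L$, is closed.

\begin{definition}
Let $L_*$ be the closure of the set of prime pairs, with the subspace topology $\tau$. Let $L_+$ be the set of consistent pairs in $L_*$. For $x,y\in L_*$ put
\[
x\E y\quad\text{iff}\quad F_x\cap I_y=\emptyset.
\]
For $a\in L$ let $\phi(a)=\{x\in L_*:a\in F_x\}$ and $\psi(a)=\{x\in L_*:a\in I_x\}$.
\end{definition}

Thus $L_*$ is a Stone space, and $\phi(a)$ and $\psi(a)$ are clopen.

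\begin{lemma}\label{ext}
For each $x\in L_*$, the set $F_x$ is a filter and $I_x$ is a Frink ideal disjoint from it. Conversely, if a filter $F$ and a Frink ideal $I$ are disjoint, then there is $x\in L_*$ with $F\subseteq F_x$ and $I\subseteq I_x$.
\end{lemma}

\begin{proof}
The first claim holds for prime pairs by Lemma \ref{tukey}, and it is a closed condition. For the second, let $f\in F$ and let $A\subseteq I$ be finite. Then $f\notin A^{ul}$, so there is $c\in A^u$ with $f\not\le c$. By the prime pair lemma, $\phi(f)\cap\psi(c)\neq\emptyset$. Hence the closed set $\phi(f)\cap\bigcap_{a\in A}\psi(a)$ is nonempty. These sets form a down-directed family, and any point of their intersection is as required.
\end{proof}

In particular, $E$ is reflexive.

\begin{lemma}\label{orders}
Let $a\in L$ and $x,y\in L_*$.
\begin{enumerate}
\item $E[\phi(a)]=L_*-\psi(a)$.
\item $x\le y$ iff $F_x\subseteq F_y$.
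\item $x\preceq y$ iff $I_x\subseteq I_y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $z\in\phi(a)$ and $z\E y$, then $a\notin I_y$. Conversely, if $a\notin I_y$, then $\up a\cap I_y=\emptyset$. Lemma \ref{ext} gives $z\in\phi(a)$ with $I_y\subseteq I_z$, and so $z\E y$.

(2) Clearly $F_x\subseteq F_y$ implies $x\le y$. If $a\in F_x-F_y$, take a prime pair $z$ with $F_y\subseteq F_z$ and $a\in I_z$. Then $z\in E[y]-E[x]$.

(3) Clearly $I_x\subseteq I_y$ implies $x\preceq y$. If $a\in I_x-I_y$, then by (1) there is $z\in\phi(a)$ with $z\E y$. Then $z\in E^{-1}[y]-E^{-1}[x]$.
\end{proof}

In $L_*$ the operator $\gamma$ is computed with $L_+$ in the role of $X_0$.

\begin{lemma}\label{gamma}
If $C\subseteq L_*$ is closed, then $\gamma(C)=\bigcap\{\phi(a):C\subseteq\phi(a)\}$.
\end{lemma}

\begin{proof}
Suppose that $C\subseteq\phi(a)$ and $x\notin\phi(a)$. Take a prime pair $y$ with $F_x\subseteq F_y$ and $a\in I_y$. Then $x\le y$ and $y\in L_+-E[C]$, so $x\notin\gamma(C)$.

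Conversely, suppose that $x\le y$ with $y\in L_+-E[C]$. For each $z\in C$ we have $F_z\cap I_y\ne\emptyset$. By compactness there is a finite $A\subseteq I_y$ with $C\subseteq\bigcup_{a\in A}\phi(a)$. As $y$ is consistent, there is $c\in A^u-F_y$. Then $C\subseteq\phi(c)$, while $x\notin\phi(c)$ because $F_x\subseteq F_y$.
\end{proof}

\section{Priestley graphs}

In this section we axiomatize the quadruples $\la L_*,\tau,E,L_+\ra$. We first show that $L$ can be recovered from its dual, and then that every model of the axioms is such a dual.

Let $\la X,\tau\ra$ be a topological space, $E$ a reflexive relation on $X$, and $X_0\subseteq X$. We call a clopen set $U$ \emph{admissible} if $\gamma(U)=U$, that is, if
\[
X-U=\dn(X_0-E[U]).
\]
Admissible sets are upsets. Let $X^*$ be the set of all of them, and for $x\in X$ put
\[
\F_x=\{U\in X^*:x\in U\},\qquad \I_x=\{U\in X^*:x\notin E[U]\}.
\]
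We call $x\in X_0$ \emph{extreme} if each $y$ with $x\sqsubseteq y$ satisfies $y\le x$, and each $y\in X_0$ with $x\sqsubseteq y$ equals $x$.

\begin{definition}\label{graph}
A quadruple $X=\la X,\tau,E,X_0\ra$ is a \emph{Priestley graph} if:
\begin{enumerate}
\item $X$ is compact, $E$ is reflexive, and $\sqsubseteq$ is antisymmetric.
\item The extreme points are dense in $X$.
\item $E[U]$ is clopen for each $U\in X^*$.
\item $x\in X_0$ iff for each finite $\mathcal A\subseteq\I_x$ there is $V\in X^*$ with $\bigcup\mathcal A\subseteq V$ and $x\notin V$.
\item $x\E y$ iff $(\forall U\in X^*)(x\in U\Rightarrow y\in E[U])$.
\end{enumerate}
\end{definition}

\begin{theorem}[Representation Theorem]\label{rep}
For each semi-lattice $L$, the quadruple $L_*=\la L_*,\tau,E,L_+\ra$ is a Priestley graph, and $\phi$ is an isomorphism of $L$ onto $\la {L_*}^*,\cap,L_*\ra$.
\end{theorem}

\begin{proof}
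The map $\phi$ preserves $\wedge$ and $\top$, and it is 1-1 by the prime pair lemma. Each $\phi(a)$ is admissible by Lemma \ref{gamma}. By the same lemma, an admissible $U$ is an intersection of sets $\phi(a)$. Since $L_*-U$ is compact, finitely many $\phi(a_1),\dots,\phi(a_n)$ suffice, and so $U=\phi(a_1\wedge\dots\wedge a_n)$. Thus $\phi$ is an isomorphism.

We have $\F_x=\phi[F_x]$, and Lemma \ref{orders}(1) gives $\I_x=\phi[I_x]$ as well as condition (3). Conditions (4) and (5) now restate the definitions of $L_+$ and $E$. By Lemma \ref{orders}, $\sqsubseteq$ is componentwise inclusion, so (1) holds.

For (2) it is enough to see that each prime pair $x$ is extreme. Let $x\sqsubseteq y$. Then $F_y$ contains $F_x$ and is disjoint from $I_x$, so $F_y=F_x$ and $y\le x$. If moreover $y\in L_+$, then $I_y$ contains $I_x$ and is consistent with $F_x$, so $y=x$.
\end{proof}

For a Priestley graph $X$ we define $\varepsilon(x)=(\F_x,\I_x)$.

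\begin{lemma}\label{eps}
Let $X$ be a Priestley graph.
\begin{enumerate}
\item $L=\la X^*,\cap,X\ra$ is a semi-lattice. Each $\F_x$ is a filter of $L$, and each $\I_x$ is a downset disjoint from $\F_x$.
\item $x\E y$ iff $\F_x\cap\I_y=\emptyset$; and $x\in X_0$ iff $\varepsilon(x)$ is consistent.
\item $x\le y$ iff $\F_x\subseteq\F_y$; and $x\preceq y$ iff $\I_x\subseteq\I_y$.
\item $\varepsilon$ is a homeomorphism of $X$ onto a closed subspace of $\mathcal P(L)\times\mathcal P(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $E$ is reflexive, $C\subseteq\gamma(C)$ for each upset $C$. Also, $\gamma$ is monotone. Hence $X\in X^*$, and for $U,V\in X^*$ we get
\[
U\cap V\subseteq\gamma(U\cap V)\subseteq\gamma(U)\cap\gamma(V)=U\cap V.
\]
The remaining claims are immediate from the definitions and reflexivity.

(2) These are conditions (5) and (4) of Definition \ref{graph}.

(3) If $x\le y$, then $\F_x\subseteq\F_y$ because admissible sets are upsets. If $x\preceq y$, then $y\in E[U]$ implies $x\in E[U]$, so $\I_x\subseteq\I_y$. Both converses follow from (2).

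(4) The map $\varepsilon$ is continuous because $U$ and $E[U]$ are clopen for $U\in X^*$. It is 1-1 by (3) and the antisymmetry of $\sqsubseteq$. Its domain is compact and its codomain is Hausdorff.
\end{proof}

The next proposition is where the finite character of consistency is used.

\begin{proposition}\label{realize}
If $X$ is a Priestley graph and $L=X^*$, then $L_*\subseteq\varepsilon[X]$.
\end{proposition}

\begin{proof}
Since $\varepsilon[X]$ is closed, it suffices to show that it contains each prime pair $(P,I)$ of $L$. For finite $A\subseteq I$ let
\[
Z_A=\{y\in X: P\subseteq\F_y,\ A\subseteq\I_y,\text{ and $\I_y$ is consistent with $P$}\}.
\]
The last requirement says that $B\not\subseteq\I_y$ for each finite $B\subseteq L$ with $B^u\subseteq P$. As $P$ is fixed, $Z_A$ is closed.

We show that $Z_A\ne\emptyset$. Choose $U\in A^u-P$. The sets $V-U$, for $V\in P$, are closed, nonempty, and down-directed. So there is $x\notin U$ with $P\subseteq\F_x$. As $U$ is admissible, there is $y\in X_0-E[U]$ with $x\le y$. Then $P\subseteq\F_y$ and $U\in\I_y$, whence $A\subseteq\I_y$. Moreover, $\I_y$ is consistent with $\F_y$, and hence with $P$. Thus $y\in Z_A$.

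Since $Z_A\cap Z_B=Z_{A\cup B}$, compactness gives a point $y$ lying in every $Z_A$. Then $\I_y$ contains $I$ and is consistent with $P$, so $\I_y=I$. The filter $\F_y$ contains $P$ and is disjoint from $I$, so $\F_y=P$.
\end{proof}

\begin{theorem}\label{homeo}
For each Priestley graph $X$, the map $\varepsilon$ is a homeomorphism of $X$ onto ${X^*}_*$. It preserves and reflects $E$, and $\varepsilon[X_0]={X^*}_+$.
\end{theorem}

\begin{proof}
Let $L=X^*$. By Lemma \ref{eps} and Proposition \ref{realize}, it remains to show that $\varepsilon[X]\subseteq L_*$. As the extreme points are dense, it is enough to show that $\varepsilon(x)$ is a prime pair whenever $x$ is extreme.

Since $x\in X_0$, Lemma \ref{tukey} extends $\I_x$ to a maximal set $I$ consistent with $\F_x$, and $I$ is a Frink ideal. Let $G\supseteq\F_x$ be a filter disjoint from $I$. By Lemma \ref{ext} and Proposition \ref{realize}, there is $y\in X$ with $G\subseteq\F_y$ and $I\subseteq\I_y$. Then $x\sqsubseteq y$, so $y\le x$, and so $G=\F_x$. Therefore $(\F_x,I)$ is a prime pair.

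By Proposition \ref{realize} again, $(\F_x,I)=\varepsilon(z)$ for some $z\in X$. Then $z\in X_0$ and $x\sqsubseteq z$, so $z=x$.
\end{proof}

In particular, a Priestley graph is a Stone space on which $E$ is closed, and its extreme points correspond exactly to the prime pairs.

\begin{remark}
Lemma \ref{eps} and Proposition \ref{realize} do not use condition (2) of Definition \ref{graph}. Hence $L_*$ embeds as a closed substructure into every quadruple that satisfies the other four conditions and has $X^*\cong L$. In this sense $L_*$ is the least representation of $L$, and (2) expresses its minimality.
\end{remark}

\begin{example}\label{ex}
Let $L=\{\bot,a,b\}\cup\{c_n,d_n:n\in\omega\}$. The order is generated by
\[
c_{n+1}<c_n,\qquad d_{n+1}<d_n<c_n,\qquad a<c_n,\qquad b<c_n,
\]
with $\bot$ least. Then $\top=c_0$ and $c_n\wedge d_m=d_{\max(n,m)}$, while $a\wedge b=a\wedge d_n=b\wedge d_n=\bot$. Let $D=\{c_n,d_n:n\in\omega\}$. The prime pairs are $p_n=(\up d_n,\dn c_{n+1})$ for $n\in\omega$, together with
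\[
(D,\dn a),\ (D,\dn b),\ (\up a,\dn b),\ (\up a,\dn d_0),\ (\up b,\dn a),\ (\up b,\dn d_0).
\]
The only other point of $L_*$ is $p=\lim p_n=(D,\{\bot,a,b\})$. It is not consistent because $\{a,b\}^u\subseteq D$.

The extreme point $q=(D,\dn a)$ is isolated and lies strictly $\sqsubseteq$-below $p$. It cannot be discarded: it is the only point of $L_+-E[\phi(a)]$ above $p$, so without it $\phi(a)$ would not be admissible. Thus we cannot take as dual the closure of the maximal disjoint pairs of a filter and a Frink ideal, although in the bounded distributive case these pairs give the optimal filters of \cite{BJ}.
\end{example}

\section{Categorical equivalences}

In this section we add morphisms and prove the main theorem. We then describe the duals of the two smaller classes of homomorphisms considered in \cite{BJ}. By Theorems \ref{rep} and \ref{homeo}, we may identify any Priestley graph $X$ with $L_*$ for $L=X^*$.

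\subsection{The category $\mathsf{PG}$}

The following definition is taken unchanged from \cite[Section 8]{BJ}.

\begin{definition}\label{mor}
A \emph{morphism} from a Priestley graph $X$ to a Priestley graph $Y$ is a relation $R\subseteq X\times Y$ such that:
\begin{enumerate}
\item if $y\notin R[x]$, then there is $U\in Y^*$ with $R[x]\subseteq U$ and $y\notin U$;
\item $\Box_RU\in X^*$ for each $U\in Y^*$.
\end{enumerate}
The composite of morphisms $R\subseteq X\times Y$ and $S\subseteq Y\times Z$ is given by
\[
x\,(S*R)\,z\quad\text{iff}\quad(\forall U\in Z^*)(x\in\Box_R\Box_SU\Rightarrow z\in U).
\]
\end{definition}

For a homomorphism $h:L\to K$, define $R_h\subseteq K_*\times L_*$ by
\[
x\,R_h\,y\quad\text{iff}\quad h^{-1}(F_x)\subseteq F_y.
\]

\begin{proposition}\label{bij}
For each homomorphism $h:L\to K$ and each $a\in L$, we have $\Box_{R_h}\phi(a)=\phi(h(a))$. The map $h\mapsto R_h$ is a bijection from the homomorphisms $L\to K$ onto the morphisms from $K_*$ to $L_*$.
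\end{proposition}

\begin{proof}
If $h(a)\in F_x$, then $R_h[x]\subseteq\phi(a)$. If $h(a)\notin F_x$, then the prime pair lemma, applied to the filter $h^{-1}(F_x)$, gives $y\in R_h[x]-\phi(a)$. This proves the equality. It follows that $R_h$ satisfies condition (2) and that $h\mapsto R_h$ is 1-1. If $y\notin R_h[x]$, then $\phi(a)$ witnesses condition (1) for any $a\in h^{-1}(F_x)-F_y$.

Now let $R$ be a morphism. Since $\Box_R$ preserves finite intersections, condition (2) defines a homomorphism $h$ with $\phi(h(a))=\Box_R\phi(a)$. By condition (1), $xRy$ iff $y\in\phi(a)$ for all $a$ with $x\in\Box_R\phi(a)$. Thus $R=R_h$.
\end{proof}

\begin{theorem}\label{main}
Priestley graphs and their morphisms form a category $\mathsf{PG}$, with composition $*$ and identities $\le$. The functors given by $L\mapsto L_*$, $h\mapsto R_h$ and by $X\mapsto X^*$, $R\mapsto\Box_R$ establish a dual equivalence between $\mathsf M$ and $\mathsf{PG}$.
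\end{theorem}

\begin{proof}
Let $h:L\to K$ and $k:K\to N$ be homomorphisms. By Proposition \ref{bij}, $\Box_{R_k}\Box_{R_h}\phi(a)=\phi(k(h(a)))$, so $R_h*R_k=R_{k\circ h}$. By Lemma \ref{orders}(2), $R_{\mathrm{id}}$ is $\le$. Since every morphism has the form $R_h$, it follows that $\mathsf{PG}$ is a category and that $(-)_*$ is a full and faithful contravariant functor.

By Theorem \ref{homeo}, this functor is essentially surjective. By Theorem \ref{rep} and Proposition \ref{bij}, $\phi$ is a natural isomorphism from the identity of $\mathsf M$ to ${(-)_*}^*$. Hence $(-)^*$ is a quasi-inverse of $(-)_*$.
\end{proof}

Consequently, two Priestley graphs are isomorphic in $\mathsf{PG}$ iff there is a homeomorphism between them that preserves and reflects $E$ and $X_0$.

\begin{remark}\label{fo}
Composition can be described without admissible sets. By Definition \ref{mor}, morphisms are closed relations, so they send closed sets to closed sets. Therefore Lemma \ref{gamma} gives $(S*R)[x]=\gamma(S[R[x]])$. Explicitly, $x\,(S*R)\,z$ iff for each $w\in Z_0$ with $z\le w$ there are $y$ and $z'$ with $x\,R\,y\,S\,z'\E w$.
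\end{remark}

\begin{remark}\label{notop}
The assumption that a top exists is harmless. Adjoining a new top identifies the category of all, possibly empty, meet semi-lattices and $\wedge$-preserving maps with the category of our semi-lattices and those homomorphisms $h$ for which $h(a)=\top$ implies $a=\top$. For $R\subseteq X\times Y$, the map $\Box_R$ has this property iff $Y$ is the only admissible set containing $R[X]$. By Lemma \ref{gamma}, this holds iff $Y_0\subseteq E[R[X]]$.
\end{remark}

\subsection{Total and strong morphisms}

A semi-lattice $L$ is bounded iff $\emptyset$ is admissible in $L_*$, and then $\phi(\bot)=\emptyset$. So a homomorphism $h$ between bounded semi-lattices preserves $\bot$ iff $\Box_{R_h}\emptyset=\emptyset$. This means that $R_h$ is \emph{total}, that is, each $R_h[x]$ is nonempty.

Following \cite[Section 5]{BJ}, we call $h:L\to K$ a \emph{sup-homomorphism} if $b\in A^{ul}$ implies $h(b)\in h[A]^{ul}$ for each finite $A\subseteq L$. Between bounded lattices, these are the bounded lattice homomorphisms.

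\begin{definition}
A morphism $R\subseteq X\times Y$ is \emph{strong} if for each $x\in X$ there is $y\in R[x]$ such that
\[
(\dagger)\qquad\text{for each $y'\E y$ there is $x'\E x$ with $R[x']\subseteq\up y'$.}
\]
\end{definition}

\begin{proposition}\label{strong}
A homomorphism $h:L\to K$ is a sup-homomorphism iff $R_h$ is strong.
\end{proposition}

\begin{proof}
Write $R=R_h$. We first show that $(\dagger)$ is equivalent to $h^{-1}(I_x)\subseteq I_y$. Assume $(\dagger)$ and let $a\notin I_y$. By Lemma \ref{orders}(1), there is $y'\in\phi(a)$ with $y'\E y$. The corresponding $x'$ lies in $\Box_R\phi(a)=\phi(h(a))$, and $x'\E x$ gives $h(a)\notin I_x$.

Conversely, assume the inclusion and let $y'\E y$. Then the filter $\up h[F_{y'}]$ is disjoint from $I_x$. By Lemma \ref{ext}, there is $x'$ with $h[F_{y'}]\subseteq F_{x'}$ and $I_x\subseteq I_{x'}$. Hence $x'\E x$ and $R[x']\subseteq\up y'$.

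Thus $R$ is strong iff for each $x$ there is $y$ with $h^{-1}(F_x)\subseteq F_y$ and $h^{-1}(I_x)\subseteq I_y$. If $h$ is a sup-homomorphism, then $h^{-1}(I_x)$ is a Frink ideal disjoint from $h^{-1}(F_x)$, and Lemma \ref{ext} gives such a $y$.

If $h$ is not a sup-homomorphism, there are a finite $A$, an element $b\in A^{ul}$, and $c\in h[A]^u$ with $h(b)\not\le c$. Take $x\in\phi(h(b))\cap\psi(c)$. Any $y$ as above would satisfy $b\in F_y$ and $A\subseteq I_y$. Since $I_y$ is a Frink ideal, we would get $b\in F_y\cap I_y$, which is impossible.
\end{proof}

\section{Particular cases}

In this section we justify the table in the introduction and show that the dualities of \cite{BJ} are restrictions of Theorem \ref{main}.

\subsection{Distributive semi-lattices}

\begin{theorem}\label{dist}
A semi-lattice $L$ is distributive iff $E$ is transitive on $L_*$. The full subcategory of $\mathsf{PG}$ on the graphs with transitive $E$ is $\mathsf{GPS}^*$, and those among them in which $\emptyset$ is admissible form $\mathsf{GPS}$.
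\end{theorem}

\begin{proof}
Let $L$ be distributive and let $(P,I)$ be a prime pair. We claim that $I=L-P$. Let $c\notin P$. By the maximality of $P$, there are $p\in P$ and $b\in I$ with $p\wedge c\le b$. Given a finite $A\subseteq I$, choose $d\in(A\cup\{b\})^u-P$. Then $p\wedge c\le d$, so $d=p'\wedge c'$ with $p\le p'$ and $c\le c'$. As $p'\in P$ and $d\notin P$, we have $c'\notin P$. Also $c'\in(A\cup\{c\})^u$. Thus $I\cup\{c\}$ is consistent with $P$, and $c\in I$.

The equality $I_x=L-F_x$ is a closed condition, so it holds throughout $L_*$. Therefore $x\E y$ iff $F_x\subseteq F_y$, and $E$ is transitive.

Conversely, let $E$ be transitive. Then $E$ is $\le$, so $E[\phi(a)]=\phi(a)$ for each $a$. By Lemma \ref{orders}(1), $I_x=L-F_x$ for each $x$. Suppose that $b_1\wedge b_2\le a$ and $a\notin G(a,b_1,b_2)$. Take a prime pair $(P,I)$ with $G(a,b_1,b_2)\subseteq P$ and $a\in I$. Since $a\notin P$, some $b_i$ lies in $L-P=I$. But $\{a,b_i\}^u\subseteq P$, contradicting consistency. By Lemma \ref{test}, $L$ is distributive.

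Finally, we read Definition \ref{graph} for a reflexive and transitive $E$. The relation $\sqsubseteq$ is the intersection of $E$ with its converse. So (1) says that $X$ is a compact space partially ordered by $E$, and then every point of $X_0$ is extreme. Thus (2) says that $X_0$ is dense. Since $E[U]=U$ for upsets $U$, the set $X^*$ is the one recalled in Section 2, and (3) is automatic. Conditions (4) and (5) become the two conditions displayed in Section 2, and (5) implies the Priestley separation axiom. Morphisms and composition are the same by definition.
\end{proof}

For bounded distributive $L$, the prime pairs are the pairs $(P,L-P)$ with $P$ a prime filter. The closure of the set of prime filters is the space of optimal filters \cite[Section 6]{BJ}. Hence $x\mapsto F_x$ identifies our $L_*$ with the dual constructed there.

For transitive graphs, a morphism is strong iff it is \emph{functional} in the sense of \cite{BJ}, that is, each $R[x]$ has the form $\up y$. Indeed, $(\dagger)$ with $y'=y$ gives $x'\le x$ with $R[x]\subseteq R[x']\subseteq\up y$, and for the converse one takes $x'=x$.

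\subsection{Lattices}

\begin{theorem}\label{lat}
A semi-lattice $L$ is a bounded lattice iff $L_+=L_*$. The category of bounded lattices and bounded lattice homomorphisms is dually equivalent to the category of Priestley graphs with $X_0=X$ and strong morphisms.
\end{theorem}

\begin{proof}
Let $L$ be a bounded lattice, let $x\in L_*$, and let $A\subseteq I_x$ be finite. Then $\bigvee A\in A^{ul}\subseteq I_x$, so $\bigvee A\in A^u-F_x$. Thus $x\in L_+$.

Conversely, suppose that a finite set $A$ has no join. Then the filter $A^u$ and the Frink ideal $A^{ul}$ are disjoint. Lemma \ref{ext} gives $x\in L_*$ with $A^u\subseteq F_x$ and $A\subseteq I_x$, and so $x\notin L_+$.

The second claim follows from Theorem \ref{main} and Proposition \ref{strong}.
\end{proof}

The dual of a bounded lattice is thus just a Stone space with a closed reflexive relation. When the relation is transitive, it is the Priestley space of the lattice.

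\subsection{Pseudocomplemented and implicative semi-lattices}

We write $a\to b$ for the greatest $c$ with $c\wedge a\le b$, when it exists. A point $y$ is \emph{maximal} in a set $C$ if $y\in C$ and $y\le y'\in C$ implies $y'\le y$.

\begin{proposition}\label{imp}
Let $L$ be a semi-lattice and let $b\in L$.
\begin{enumerate}
\item For $a\in L$, the element $a\to b$ exists iff $L_*-\dn(\phi(a)-\phi(b))$ is admissible. In that case this set is $\phi(a\to b)$.
\item Let $h:L\to K$ be a homomorphism, and suppose that $a\to b$ and $h(a)\to h(b)$ exist for all $a\in L$. Then $h(a\to b)=h(a)\to h(b)$ for all $a$ iff, whenever $x\,R_h\,y$ and $y$ is maximal in $L_*-\phi(b)$, there is $z\ge x$ with $R_h[z]=\up y$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $W=L_*-\dn(\phi(a)-\phi(b))$. As $\phi(c)$ is an upset, $c\wedge a\le b$ iff $\phi(c)\subseteq W$. So if $W=\phi(c)$, then $c=a\to b$. Conversely, if $a\to b$ exists, then $\phi(a\to b)\subseteq W$. If $a\to b\notin F_x$, then the filter generated by $F_x\cup\{a\}$ omits $b$, and the prime pair lemma gives $x\notin W$.

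(2) By the prime pair lemma, the filters $F_y$ with $y$ maximal in $L_*-\phi(b)$ are exactly the filters maximal among those omitting $b$.

Assume the equalities, and let $x,y$ be as in the statement. If $f\in F_x$, $a\in F_y$, and $f\wedge h(a)\le h(b)$, then $a\to b\in h^{-1}(F_x)\subseteq F_y$, so $b\in F_y$, which is false. Hence there is $z$ with $F_x\cup h[F_y]\subseteq F_z$ and $h(b)\notin F_z$. Then $z\ge x$, and $h^{-1}(F_z)=F_y$ by maximality. Thus $R_h[z]=\up y$.

Conversely, assume the condition on $R_h$. We always have $h(a\to b)\le h(a)\to h(b)$. Let $h(a\to b)\notin F_x$. Then the filter generated by $h^{-1}(F_x)\cup\{a\}$ omits $b$. So there is $y\in R_h[x]\cap\phi(a)$ that is maximal in $L_*-\phi(b)$. The corresponding $z\ge x$ lies in $\phi(h(a))-\phi(h(b))$, whence $h(a)\to h(b)\notin F_x$. This proves the reverse inequality.
\end{proof}

Letting $b$ range over all of $L$, we obtain the duals of implicative semi-lattices. These are always distributive \cite[Proposition 2.1]{BJ}, so by Theorem \ref{dist} we are back in the generalized Esakia duality of \cite{BJ,BJ13}. Pseudocomplemented semi-lattices need not be distributive, and taking $b=\bot$ gives the following.

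\begin{corollary}
The category of pseudocomplemented semi-lattices and homomorphisms preserving $\bot$ and pseudocomplements is dually equivalent to the following subcategory of $\mathsf{PG}$. Its objects are the graphs in which $\emptyset$ and all the sets $X-\dn U$, for $U\in X^*$, are admissible. Its morphisms are the total morphisms $R\subseteq X\times Y$ such that, whenever $xRy$ and $y$ is maximal in $Y$, there is $z\ge x$ with $R[z]=\up y$.
\end{corollary}

\section{The limits of ordinary composition}

It is natural to hope that other dual spaces, or other relations between them, would allow $*$ to be replaced by ordinary composition. In this section we determine exactly when this is possible. Let $\mathsf C$ be a full subcategory of $\mathsf M$ containing all Boolean algebras.

\begin{definition}\label{ordrep}
An \emph{ordinary representation} of $\mathsf C$ assigns to each object $L$ a set $X_L$ and a homomorphism $\phi_L:L\to\mathcal P(X_L)$, and to each homomorphism $h:L\to K$ a relation $T_h\subseteq X_K\times X_L$, so that:
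\begin{enumerate}
\item $\Box_{T_h}\phi_L(a)=\phi_K(h(a))$ for each $a\in L$;
\item for each Boolean algebra $B$, the set $X_B$ is its Stone space and $\phi_B$ is the Stone map;
\item $T_{k\circ h}[x]=T_h[T_k[x]]$ whenever $k\circ h$ is defined.
\end{enumerate}
It is \emph{compact} if the sets $X_L$ carry compact topologies, the Stone topologies in the Boolean case, in which each $\phi_L(a)$ is open and each $T_h$ is closed.
\end{definition}

The dualities of Theorem \ref{main} and of \cite{BJ} meet all these requirements, including compactness, except (3).

\begin{theorem}\label{nogo}
\begin{enumerate}
\item[]
\item $\mathsf C$ has an ordinary representation iff all its objects are distributive.
\item $\mathsf C$ has a compact ordinary representation iff all its objects are bounded distributive lattices.
\end{enumerate}
\end{theorem}

\begin{proof}
The two ``if'' parts are known \cite{CC13,CLP91}, and we recall the argument. Let $X_L$ be the set of prime filters, let $\phi_L(a)=\{x:a\in x\}$, and let $x\,T_h\,y$ iff $h^{-1}(x)\subseteq y$. Condition (1) of Definition \ref{ordrep} follows from the prime filter lemma. For the nontrivial inclusion in (3), let $h^{-1}(k^{-1}(x))\subseteq z$. Then $\dn h[L-z]$ is a nonempty directed downset disjoint from $k^{-1}(x)$. The prime filter lemma gives $y$ with $x\,T_k\,y\,T_h\,z$. For bounded distributive lattices, the Priestley topologies make this representation compact.

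Now suppose that an ordinary representation is given. The Stone space of $\mathbf 2$ has a single point $\bullet$. For a filter $F$ of $L\in\mathsf C$, let $\chi_F:L\to\mathbf 2$ be its characteristic function, which is a homomorphism, and put $\rho_L(F)=T_{\chi_F}[\bullet]\subseteq X_L$. Conditions (1) and (3) give
\begin{gather}
\rho_L(F)\subseteq\phi_L(a)\quad\text{iff}\quad a\in F,\label{r1}\\
\rho_L(h^{-1}(H))=T_h[\rho_K(H)]\label{r2}
\end{gather}
for each homomorphism $h:L\to K$ and each filter $H$ of $K$.

\emph{Each $L\in\mathsf C$ is distributive.} Let $K=\mathbf 2\times\mathbf 2$. Every subset of $X_K$ has the form $\phi_K(d)$, so \eqref{r1} gives $\rho_K(\up d)=\phi_K(d)$. In particular,
\[
\rho_K(\up(1,1))=\rho_K(\up(1,0))\cup\rho_K(\up(0,1)).
\]
Given filters $F_1,F_2$ of $L$, apply \eqref{r2} to $h=(\chi_{F_1},\chi_{F_2}):L\to K$. We obtain
\[
\rho_L(F_1\cap F_2)=\rho_L(F_1)\cup\rho_L(F_2).
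\]
Hence $\rho_L$ reverses inclusions. Let $b_1\wedge b_2\le a$ and $G=G(a,b_1,b_2)$. Since $\up a\cap\up b_i\subseteq G$, for $i=1,2$ we have
\[
\rho_L(G)\subseteq\rho_L(\up a)\cup\rho_L(\up b_i)\subseteq\phi_L(a)\cup\phi_L(b_i).
\]
Therefore $\rho_L(G)\subseteq\phi_L(a)\cup\phi_L(b_1\wedge b_2)=\phi_L(a)$. By \eqref{r1}, $a\in G$, and Lemma \ref{test} applies.

\emph{If the representation is compact, then each finite $A\subseteq L$ has a join.} Let $B=\mathcal P(L)$, and define the embedding $e:L\to B$ by $e(a)=\dn a$. For a filter $H$ of $B$, the set $\rho_B(H)$ is closed in a Stone space. So by \eqref{r1} it equals $\bigcap_{d\in H}\phi_B(d)$. Put
\[
O=\bigcup_{a\in A}\phi_L(a),\qquad W=\Box_{T_e}O,\qquad d=\bigcup_{a\in A}e(a).
\]
The complement of $W$ is the projection to $X_B$ of the closed set $T_e\cap(X_B\times(X_L-O))$. As $X_L$ is compact, this projection is closed, and so $W$ is open. Moreover,
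\[
\phi_B(d)=\bigcup_{a\in A}\Box_{T_e}\phi_L(a)\subseteq W.
\]
The filters $H=\up d$ and $H'=\up e[A^u]$ of $B$ have the same inverse image under $e$, namely $A^u$. Thus \eqref{r2} gives
\[
T_e[\rho_B(H')]=T_e[\rho_B(H)]=T_e[\phi_B(d)]\subseteq O.
\]
This means that $\bigcap_{c\in A^u}\phi_B(e(c))\subseteq W$. The intersection is down-directed, so by compactness of $X_B$ there is $c\in A^u$ with $\phi_B(e(c))\subseteq W$. For any $c'\in A^u$ we have $O\subseteq\phi_L(c')$, and so $W\subseteq\phi_B(e(c'))$. Hence $c\le c'$, and $c$ is the join of $A$.

Thus in the compact case $L$ is a bounded lattice, and it is distributive by the previous step.
\end{proof}

The proof of distributivity used only the Boolean algebras with two and four elements.

\section{Comparison with earlier work}

In this last section we say what is borrowed and what is new, and explain why the additional structure is needed.

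\subsection{Dualities for semi-lattices}

That $\mathsf M$ has a topological dual is of course not new \cite{HMS74,MJ14,CG20}. What Theorem \ref{main} adds is a dual that is compact Hausdorff, carries only a binary relation and a subset, and coincides with that of \cite{BJ} on distributive semi-lattices. In \cite{HMS74,MJ14} the dual of the Boolean algebra with $n$ atoms has $2^n$ points, whereas ours has $n$. The morphisms and their composition come from \cite{Cel03,BJ}, and are also used in \cite{CG20}. Theorem \ref{nogo}(1) explains why the modified composition is needed in \cite{CG20}, although Celani and Calomino \cite{CC13} could avoid it in the distributive case.

The points of \cite{CG20} are the meet-irreducible filters. One cannot keep these points and replace the distinguished subbasis by a fixed finite list of finitary relations, as a count shows. Let $n\ge4$ and $k=\lfloor n/2\rfloor$. Given a family $\mathcal A$ of $k$-element subsets of an $n$-element set, take $\mathcal A$, all subsets with fewer than $k$ elements, and the whole set. These form a lattice whose join-irreducibles are the $n$ singletons, so it has exactly $n$ proper meet-irreducible filters. In this way we obtain at least $2^{\binom nk}/n!$ non-isomorphic lattices. A fixed finite signature admits only $2^{p(n)}$ structures on $n$ points, for some polynomial $p$. Hence more points are required, and prime pairs supply them.

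The subset $X_0$ cannot be dropped from our quadruples either. A bounded distributive semi-lattice and its distributive envelope have the same underlying Priestley space \cite[Section 6]{BJ}.

\subsection{Dualities for lattices}

For a bounded lattice, prime pairs are the maximal filter-ideal pairs of Urquhart \cite{Urq78}, the quasi-orders $\le$ and $\preceq$ are his, and $E$ is the relation of Plo\v{s}\v{c}ica \cite{Plo95}. Our admissible sets are a version of Urquhart's doubly closed stable sets, relativized to $X_0$. For finite lattices our graphs are Plo\v{s}\v{c}ica's, which were characterized in \cite{CGH15}.

The difference lies in the infinite case. The topology of \cite{Urq78,Plo95} is in general only $T_1$, whereas we pass to a finer topology and add limit points. Gehrke and van Gool \cite{GvG14} also obtain well-behaved spaces for lattices, but use two of them. In \cite{BCM26} lattice homomorphisms are represented on Urquhart, Plo\v{s}\v{c}ica, and Gehrke--van Gool spaces by pairs of relations; Theorem \ref{lat} needs a single one. Representations by all disjoint filter-ideal pairs, such as that of Holliday \cite{Hol22}, do not reduce to Priestley spaces in the distributive case.

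All these constructions rely on finite joins. The passage to arbitrary semi-lattices rests on the consistency condition, the marked set $X_0$, and Proposition \ref{realize}.

\end{document}
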